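\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{A Bound for the Length of Binary Perfect Deletion Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal C$ be a set of binary words of length $n$. It is called a
perfect $t$-deletion code if every binary word of length $n-t$ is a
subsequence of exactly one member of $\mathcal C$. Levenshtein showed that
such codes exist for $t=1$ and all $n$. For $t=2$, Mori and Hagiwara found by
computer that they exist for $n\leq 6$ and not for $n=7$, and left the larger
lengths open. In this paper we settle the existence problem for all $n$ and
$t$: a binary perfect $t$-deletion code of length $n$ exists if and only if
$t=1$ or $n\leq 2t+2$. We derive this from a sharp bound for codes whose
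members may have different lengths.
\end{abstract}

\section{Introduction}

All words in this paper are over the alphabet $\{0,1\}$ unless otherwise
stated. We denote the length of a word $x$ by $|x|$. We write $y\preceq x$ if
$y$ is a {\it subsequence} of $x$, that is, if $y$ is obtained from $x$ by
deleting letters. A {\it run} of $x$ is a maximal segment of equal letters,
and $x$ is {\it alternating} if all its runs have length one.

\medskip\noindent
{\bf Definition 1} {\bf ($\boldsymbol m$-tiling, perfect deletion code)}\\
{\it A set $\mathcal C$ of words is an $m$-tiling if for every word $y$ of
length $m$ there is exactly one $x\in\mathcal C$ with $y\preceq x$. For
$1\leq t<n$, an $(n-t)$-tiling all of whose members have length $n$ is called
a perfect $t$-deletion code of length $n$.}

\medskip
Perfect deletion codes were introduced by Levenshtein \cite{Lev92}, who proved
the following.

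\medskip\noindent
{\bf Proposition 0} {\bf (\cite{Lev92}, see also \cite{Sloane})}\\
{\it For all $n\geq 2$ and $0\leq a\leq n$, the Varshamov--Tenengolts code
\[
\Big\{x_1\cdots x_n \;\Big|\; \sum_{i=1}^n ix_i\equiv a \pmod{n+1}\Big\}
\]
is a perfect $1$-deletion code.}

\medskip
For $t\geq2$, perfect codes of short length over larger alphabets have been
constructed from block designs; see \cite{Bours} and \cite{CGL}. The closest
earlier work on the binary case is that of Mori and Hagiwara \cite{MH}. By an
exhaustive search they found that perfect $2$-deletion codes exist for the
lengths up to $6$ and do not exist for length $7$. They left the larger lengths
open. They also showed that an infinite family of perfect $t$-deletion codes,
with $t$ fixed, would asymptotically attain Levenshtein's upper bound
$t!\,2^n/n^t$ \cite{Lev65} on the size of a $t$-deletion-correcting code.
Cullina and Kiyavash \cite{CK} improved that bound by a constant factor for
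$t\geq 3$. Together these results leave finitely many lengths for each fixed
$t\geq3$, but they do not determine these lengths. For $t=2$ the bound of
\cite{CK} is Levenshtein's bound, so no length is excluded in this way.

In \S 2 we prove that an $m$-tiling whose members all have length at least
$m+2$ has a member of length at least $2m-2$ (Theorem 1). In \S 3 we apply this
to show that a perfect $t$-deletion code of length $n$ exists if and only if
$t=1$ or $n\leq 2t+2$ (Theorem 2). In particular, there is no perfect
$2$-deletion code of any length $n\geq7$. No computer calculation is used.

Theorem 1 rests on two basic propositions about a member with many runs. Both
are stated under the following hypothesis, which will turn out to be
contradictory.

\medskip\noindent
{\bf Hypothesis (H)}\\
{\it $\mathcal C$ is an $m$-tiling, and $m+2\leq|x|\leq 2m-3$ for all
$x\in\mathcal C$. A member $x^*\in\mathcal C$ and a letter $\beta$ are given,
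and the runs of the word $0x^*\beta$ are numbered $0,1,\ldots,N$ from the left.
We have $N\geq m+1$ and $|0x^*\beta|\neq N+2$. The set of the numbers of the
runs of length one in $0x^*\beta$ is denoted by $F$.}

\medskip\noindent
{\bf Proposition 3}\\
{\it Assume {\rm(H)}. If $\min F<a<\max F-2$, then $a\in F$ if and only if
$a+2\in F$.}

\medskip\noindent
{\bf Proposition 4}\\
{\it Assume {\rm(H)}. Then there is no subset $I$ of $\{0,1\}$ such that}
\begin{equation}
F=\{0,N\}\cup\{a\mid 0\leq a\leq N,\ a\bmod 2\in I\}.
\label{eq:F}
\end{equation}

The proofs of these propositions take up most of the paper and are postponed
to \S 4. Some questions which remain are collected in \S 5.

\medskip\noindent
{\bf Remark}\\
{\it The main tool in \S 4 is the fact that a word of length $m+2$ has
subsequences of length $m+1$ in common with at most one member of an
$m$-tiling. This is a case of Levenshtein's observation {\rm\cite{Lev65}} that
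a code correcting deletions also corrects mixtures of deletions and insertions.
Cullina and Kiyavash {\rm\cite{CK}} count with it over all words, and its
analogue for block designs gives the inequalities of Noda {\rm\cite{Noda}}. We
apply it only to the words of one layer, consisting of the words with a
suitable fixed number of runs. In this layer the tiling induces a design whose
blocks are multisets.}

\section{A bound on the lengths in an $\boldsymbol m$-tiling}

Reversing all members of an $m$-tiling gives an $m$-tiling, and so does
{\it complementing} them, that is, interchanging $0$ and $1$.

\medskip\noindent
{\bf Theorem 1}\\
{\it Let $\mathcal C$ be an $m$-tiling such that $|x|\geq m+2$ for all
$x\in\mathcal C$. Then}
\begin{equation}
|x|\geq 2m-2\quad\mbox{\it for some }x\in\mathcal C.
\label{eq:main}
\end{equation}

\noindent
{\bf Proof of Theorem 1.}\\
Suppose that $|x|\leq 2m-3$ for all $x\in\mathcal C$. Then $m\geq5$. Let
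$x^*\in\mathcal C$ have an alternating subsequence of length $m$, and let $r$
be the number of runs of $x^*$. Then $r\geq m$.

First assume that $|x^*|=r+1$. Then $r\geq m+1\geq 6$, and $x^*$ has exactly
one run which is not of length one. After reversing and complementing if
necessary, we may assume that this is not one of the last two runs and that
$x^*$ begins with $1$. Let $\beta$ be the last letter of $x^*$. Then $N=r$ and
$|0x^*\beta|=N+3$, so (H) holds. We have
\[
F=\{0,1,\ldots,N-1\}\setminus\{c\}\quad\mbox{with}\quad 1\leq c\leq N-2 .
\]
Put $a=c$ if $c\leq2$, and $a=c-2$ otherwise. Then $0<a<N-3$, and exactly one
of $a$ and $a+2$ is in $F$. This contradicts Proposition 3.

Next assume that $|x^*|\neq r+1$. Again we may assume that $x^*$ begins with
$1$. Let $\beta$ be the letter which differs from the last letter of $x^*$.
Then $N=r+1$, (H) holds, and $0,N\in F$. By Proposition 3, each parity class of
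$\{1,\ldots,N-1\}$ is either contained in $F$ or disjoint from $F$. Hence $F$
has the form (\ref{eq:F}), contrary to Proposition 4.
\qed

\section{Application to perfect $\boldsymbol t$-deletion codes}

We begin with the constructions.

\begin{lem}\label{lem:exist}
Let $1\leq m<n$ and $n\geq 2m-2$. Then there is an $m$-tiling whose members all
have length $n$.
\end{lem}
{\bf Proof}\\
Let $x=0101\cdots$ be of length $n$. For a word $y$ of length $m$, let $s(y)$
be the number of pairs of adjacent unequal letters in the word $1y$. Embed $y$
in the infinite word $0101\cdots$, placing each letter as far to the left as
possible. A letter advances the position by $1$ if it differs from its
predecessor in $1y$, and by $2$ otherwise. Hence $y\preceq x$ if and only if
$2m-s(y)\leq n$.

If $n\geq2m$, then $\{x\}$ is an $m$-tiling. If $n=2m-1$, then $x$ misses only
$1^m$, so $\{x,1^n\}$ is an $m$-tiling. If $n=2m-2$, then $x$ misses exactly the
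words $1^i0^{m-i}$ with $0\leq i\leq m$, so
\[
\{x,\ 0^n,\ 1^n,\ 1^{m-1}0^{m-1}\}
\]
is an $m$-tiling.
\qed

In particular, the bound (\ref{eq:main}) is attained for every $m\geq4$.

\medskip\noindent
{\bf Theorem 2}\\
{\it Let $1\leq t<n$. A binary perfect $t$-deletion code of length $n$ exists
if and only if $t=1$ or $n\leq 2t+2$.}

\medskip\noindent
{\bf Proof}\\
Put $m=n-t$. The inequality $n\leq 2t+2$ is equivalent to $n\geq 2m-2$. The
codes exist by Proposition 0 and Lemma \ref{lem:exist}. Conversely, if a
perfect code exists and $t\geq2$, then Theorem 1 gives $n\geq 2m-2$.
\qed

\section{Proofs of Propositions 3 and 4}

We assume (H) throughout this section. Call a word of length at least two
{\it framed} if it begins with $0$ and ends with $\beta$. We have $y\preceq x$
if and only if $0y\beta\preceq0x\beta$. From now on we replace each member $x$
of $\mathcal C$, including $x^*$, by $0x\beta$. Then the members have lengths
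between $m+4$ and $2m-1$, and every framed word of length $m+2$ is a
subsequence of exactly one member. It follows that
\begin{equation}
\begin{array}{c}
\mbox{two distinct members have no common framed subsequence}\\
\mbox{of length at least }m+2.
\end{array}
\label{eq:pack}
\end{equation}

For multisets, size and inclusion take multiplicities into account. We write
$X+Y$ and $X-Y$ for the sum and the difference, and $p^j$ for $j$ copies of
$p$. An element is {\it simple} if it has multiplicity one.

Let $L\equiv N\pmod 2$, and let $X$ be a multiset on $\{0,\ldots,L\}$. We denote
by $[L;X]$ the word beginning with $0$ which has runs $0,\ldots,L$, where the
length of run $p$ is one more than the multiplicity of $p$ in $X$. Its length
is $L+1+|X|$, and every framed word has a unique expression of this form. The
word $[L;\emptyset]$ is alternating, and we number its positions $0,\ldots,L$.

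For $A=\{p_1\leq\cdots\leq p_k\}$ define
\[
h(A)=\{p_i+2(i-1)\mid 1\leq i\leq k\}.
\]
Deleting an inner letter of an alternating word joins its two neighbours into
one run. Therefore
\begin{equation}
\begin{array}{c}
[L;A]\mbox{ is obtained from }[L+2k;\emptyset]\mbox{ by deleting}\\
\mbox{the letters in the positions }a+1,\ a\in h(A).
\end{array}
\label{eq:holes}
\end{equation}
For example, $h(\{1,1,3\})=\{1,3,7\}$, and deleting the positions $2,4,8$ of
$0101010101$ gives $0111011=[3;\{1,1,3\}]$.

Write $x^*=[N;P]$, and put
\[
w=N-m+1,\qquad R=m+1-w .
\]
Then $w\geq2$, $N=R+2w-2$ and $N+R=2m$. The set $F$ consists of the elements of
$\{0,\ldots,N\}$ which do not occur in $P$. By (H) we have $|P|\neq1$. From
$N+1+|P|\leq 2m-1$ we get $|P|\leq R-2$. Hence
\begin{equation}
R\geq2,\qquad |F|\geq N+1-|P|\geq 2w+1 .
\label{eq:size}
\end{equation}

We study the words $[R;Y]$ with $|Y|=w$, which have length $m+2$. A multiset $Y$
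of size $w$ on $\{0,\ldots,R\}$ is called {\it admissible} if $h(Y)\subset F$.
A multiset $X$ is called a {\it block} if $[R;X]$ is a member of $\mathcal C$,
and we identify the block with this member. The bounds on the lengths of the
members give
\begin{equation}
w+2\leq|X|\leq R+2w-4\qquad\mbox{for every block }X.
\label{eq:block}
\end{equation}

\begin{lem}\label{lem:design}
A multiset $Y$ of size $w$ on $\{0,\ldots,R\}$ is contained in exactly one block
if it is admissible, and in no block otherwise.
\end{lem}
{\bf Proof}\\
We first show that $[R;Y]\preceq x^*$ if and only if $Y$ is not admissible. By
(\ref{eq:holes}), $[R;Y]$ is a subsequence of $[N+2;\emptyset]$. Label each of
its letters by its position there. If some $a\in h(Y)$ occurs in $P$, then
deleting the position $a+1$ first shows that
$[R;Y]\preceq[N;\{a\}]\preceq x^*$.

Conversely, let $Y$ be admissible, and try to embed $[R;Y]$ in $x^*$ by placing
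each letter as far to the left as possible. By induction, the letter with label
$j$ goes to the first letter of run $j$. Indeed, the next label is either $j+1$
or $j+2$. In the second case $j\in h(Y)\subset F$, so run $j$ has no further
letter. The last label is $N+2$, and $x^*$ has no such run. Hence
$[R;Y]\not\preceq x^*$.

Next we show that every member $[L;X]\neq x^*$ has $L\leq R$. If $L>m+1$, then
$[\min(L,N);\emptyset]$ is a common subsequence of $[L;X]$ and $x^*$, contrary
to (\ref{eq:pack}). If $R+2\leq L\leq m+1$, choose $A\subset X$ of size
$m+1-L\leq w-2$. Then $L+2|A|=m+1+|A|\leq N$, so $[L;A]\preceq x^*$ by
(\ref{eq:holes}). This again contradicts (\ref{eq:pack}). Since
$L\equiv R\pmod2$, we obtain $L\leq R$.

Finally, different runs of a subsequence come from different runs of the word.
Thus for $L\leq R$ we have $[R;Y]\preceq[L;X]$ if and only if $L=R$ and
$Y\subset X$. The lemma follows because $[R;Y]$ is a subsequence of exactly one
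member.
\qed

Let $Z$ be a subset of $\{0,\ldots,N+2\}$ of size $w$. Deleting the positions
$a+1$, $a\in Z$, from $[N+4;\emptyset]$ leaves a framed word $z$ of length
$m+4$. We say that a member $x$ {\it reaches} $Z$ if a subsequence of $x$ can be
obtained from $z$ by deleting at most one letter, other than the first and the
last.

\begin{lem}\label{lem:reach}
\begin{enumerate}
\item[\rm(1)] At most one member reaches $Z$.
\item[\rm(2)] A block $X$ reaches $Z$ if $Z\subset h(A)$ for some $A\subset X$
of size $w+1$.
\item[\rm(3)] If $P$ contains the multiset $\{a,c\}$, where $a\leq c$, and if
$Z$ contains $a$ or $c+2$, then $x^*$ reaches $Z$.
\end{enumerate}
\end{lem}
{\bf Proof}\\
(1) If two members reach $Z$, perform both deletions in $z$. The result is a
common framed subsequence of length at least $m+2$, contrary to
(\ref{eq:pack}).\\
(2) Apply (\ref{eq:holes}) to $[R;A]$, noting that $R+2(w+1)=N+4$.\\
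(3) The subsequence $[N;\{a,c\}]$ of $x^*$ is obtained from $[N+4;\emptyset]$ by
deleting the positions $a+1$ and $c+3$. At least one of these is already
deleted in $z$.
\qed

We now pass to derived designs in which only pairs have to be covered. Let
$\lambda_1=\min F$, and let $\lambda_{i+1}$ be the least element of $F$ which is
at least $\lambda_i+2$. Similarly, let $\rho_1=\max F$, and let $\rho_{i+1}$ be
the greatest element of $F$ which is at most $\rho_i-2$. At most $2(i-1)$
elements of $F$ are less than $\lambda_i$, and at most $2(i-1)$ are greater than
$\rho_i$. By (\ref{eq:size}), these numbers exist for $1\leq i\leq w$, and
\begin{equation}
|\{a\in F\mid\lambda_i\leq a\leq\rho_j\}|\geq
\begin{cases}5&\mbox{if }i+j=w,\\ 3&\mbox{if }i+j=w+1.\end{cases}
\label{eq:window}
\end{equation}
Put $u_i=\lambda_i-2(i-1)$ and $v_i=\rho_i-2(w-i)$. Then
$u_1\leq u_2\leq\cdots$ and $v_1\geq v_2\geq\cdots$. By the choice of the
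$\lambda_i$ and the $\rho_i$, every admissible $\{p_1\leq\cdots\leq p_w\}$
satisfies
\begin{equation}
u_i\leq p_i\leq v_{w+1-i}\qquad(1\leq i\leq w).
\label{eq:greedy}
\end{equation}

Fix $k$ with $0\leq k\leq w-2$, and put
\begin{gather*}
B=\{u_1,\ldots,u_k\}+\{v_1,\ldots,v_{w-2-k}\},\qquad \lambda=\lambda_{k+1},\\
S=\rho_{w-1-k}-\lambda-2=v_{w-1-k}-u_{k+1},\\
G=\{a\mid 0\leq a\leq S+2,\ \lambda+a\in F\}.
\end{gather*}
Then $0,S+2\in G$, and $S\geq2$ by (\ref{eq:window}).

Let $X$ be a block containing $B$. We claim that every $e\in X-B$ satisfies
$u_{k+1}\leq e\leq v_{w-1-k}$. Suppose that $e<u_{k+1}$, and let $i$ be least
with $e<u_i$. Add to $B$ the element $e$ and one more element of $X-B$. The
resulting multiset is admissible by Lemma \ref{lem:design}, but it has
$p_i\leq e<u_i$, contrary to (\ref{eq:greedy}). The upper bound is proved in the
same way.

Subtracting $u_{k+1}$ from each element of $X-B$ therefore gives a multiset on
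$\{0,\ldots,S\}$. We call it a {\it line} and identify it with $X$. We call
$0,\ldots,S$ the {\it points}, and the resulting structure the {\it $k$-th
derived design}. For $0\leq a<b\leq S+4$ write
\[
(a,b)=\{\lambda_1,\ldots,\lambda_k\}\cup\{\lambda+a,\lambda+b\}\cup
\{\rho_1+2,\ldots,\rho_{w-2-k}+2\}.
\]
By (\ref{eq:block}), Lemma \ref{lem:design} and Lemma \ref{lem:reach} (2), the
lines have the following properties.
\begin{enumerate}
\item[(L1)] Every line has size at least $4$.
\item[(L2)] A multiset $\{p\leq q\}$ of points is contained in exactly one line
if $p\in G$ and $q+2\in G$, and in no line otherwise.
\item[(L3)] A line containing $\{p\leq q\leq s\}$ reaches $(p,q+2)$, $(p,s+4)$
and $(q+2,s+4)$.
\end{enumerate}

Reversing all words, and complementing them if $\beta=1$, preserves (H). This
operation replaces $k$ by $w-2-k$, a point $p$ by $S-p$, an element $a$ of $G$
by $S+2-a$, and an element $a$ of $P$ by $N-a$. So every statement about the
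derived designs has a {\it mirror image}.

Consider the lines through the point $0$. The {\it owner} of a point $q$ is the
line containing $\{0,q\}$ if $q+2\in G$, and is $x^*$ otherwise. To each owner
we attach a multiset of integers, its {\it list}. The list of a line is the
line with one copy of $0$ removed. The list of $x^*$ is obtained by subtracting
$\lambda+2$ from each element of $P$. Every point occurs in the list of its
owner. This list has size at least $2$, by (L1) and because $|P|\neq1$.

We call a point $q$ {\it first} if it is the least element of the list of its
owner and is simple in that list. We call it {\it last} if it is the greatest
element and is simple. Otherwise we call it {\it middle}. No point is both
first and last, and each owner has at most one last point. Every line through
$0$ owns a middle point, since its list has size at least $3$. By (L2), a middle
point $g$ owned by a line satisfies
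\begin{equation}
g\in G\quad\mbox{and}\quad g+2\in G.
\label{eq:middle}
\end{equation}

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item[\rm(1)] In each parity class of points, the first points precede the
middle points, and both precede the last points. All middle points of a parity
class have the same owner.
\item[\rm(2)] At most two lines pass through $0$. If there are two, then each
parity class contains a middle point owned by a line.
\end{enumerate}
\end{lem}
{\bf Proof}\\
(1) Let $q$ and $q+2$ be points such that $q$ is not first and $q+2$ is not
last. The list of the owner of $q$ has a further element $e\leq q$. Hence this
owner reaches $(0,q+4)$. For a line this follows from (L3) applied to
$\{0,e,q\}$, and for $x^*$ it follows from Lemma \ref{lem:reach} (3). Likewise
the list of the owner of $q+2$ has a further element $e'\geq q+2$, so this owner
also reaches $(0,q+4)$. By Lemma \ref{lem:reach} (1) the two owners coincide.
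Then $q$ and $q+2$ are in the same list, so both are middle points.

Thus a last point $q$ can only be followed by a last point $q+2$. A middle point
$q$ can only be followed by a last point or by a middle point with the same
owner. This proves (1).\\
(2) Every line through $0$ owns a middle point. By (1), the middle points of
different lines have different parities.
\qed

By (L2) there is a unique line $M$ containing $\{0,S\}$.

\begin{lem}\label{lem:parity}
If $0<p<S$, then $p\in G$ if and only if $p+2\in G$.
\end{lem}
{\bf Proof}\\
Suppose that $0<b<S$, $b\notin G$ and $b+2\in G$. Then $b$ is owned by a line.
By (L2) this line has no further element which is at least $b$. So $b$ is last,
and the line is not $M$. By Lemma \ref{lem:chain} there is a middle point
$g<b$ with $g\equiv b\pmod 2$, and all middle points of this parity are owned by
a line.

The point $b-2\geq g$ is owned by $x^*$, because $b\notin G$. Hence $b-2>g$, and
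$b-2$ is last. This means that
\begin{equation}
\lambda+b\mbox{ is the greatest element of }P\mbox{ and is simple.}
\label{eq:greatest}
\end{equation}
The point $b-4\geq g$ is middle or last. It is not owned by $x^*$, since $x^*$
has no middle point of this parity and has only one last point. So $b-2\in G$.

The point $a=b-2$ now satisfies $0<a<S$, $a\in G$ and $a+2\notin G$. This is the
mirror image of our assumption on $b$. The mirror image of (\ref{eq:greatest})
says that $\lambda+a+2=\lambda+b$ is the least element of $P$. Thus $|P|=1$, a
contradiction. The case $p\in G$, $p+2\notin G$ is the mirror image of the case
just treated.
\qed

\begin{lem}\label{lem:M}
If $G=\{0,\ldots,S+2\}$, then $M$ contains every point.
\end{lem}
{\bf Proof}\\
By (L2) every multiset of two points is in exactly one line. Suppose that a
point $q$ is not in $M$. For $p\neq q$ let $L_p$ be the line containing
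$\{p,q\}$. By Lemma \ref{lem:chain} (2) and its mirror image, $M$ and $L_0$ are
the only lines through $0$, and $M$ and $L_S$ are the only lines through $S$. A
second point outside $M$ would therefore lie in both $L_0$ and $L_S$. This would
give $L_0=L_S$, and hence $L_0=M$, which is false. So $M$ contains all points
other than $q$. Consequently $L_p$ consists of copies of $p$ and $q$ only.

At most one of the lines $L_p$ contains $q^2$. Each of the others contains $p^3$
by (L1), and then $p$ is simple in $M$. Passing to the mirror image if
necessary, we may assume that $L_0$ contains $0^3$. Then $0$ is simple in $M$,
and $0$ is a middle point owned by $L_0$. By Lemma \ref{lem:chain} (1), the
point $2$ is either owned by $L_0$ or last.

If $q\neq2$, then $2$ is the last point of $M$. This gives $S=2$, $q=1$ and
$M=\{0,2\}$, contrary to (L1). Hence $q=2$ and $S\geq3$. Now $M$ contains
$\{0,1,3\}$, and either $L_3$ contains $3^3$ or $L_1$ contains $1^3$.

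In the first case, both $L_3$ and $M$ reach $(3,7)$ by (L3). In the second case,
$0$ and $1$ are simple in $M$ and $2\notin M$. So by (L1), $M$ contains
$\{1,3,s\}$ for some $s\geq3$, and both $L_1$ and $M$ reach $(1,5)$ by (L3).
Each case contradicts Lemma \ref{lem:reach} (1).
\qed

\noindent
{\bf Proof of Proposition 3}\\
Let $\lambda_1<a<\rho_1-2$, and take the greatest $k\leq w-2$ with
$\lambda_{k+1}<a$. If $a+2<\rho_{w-1-k}$, apply Lemma \ref{lem:parity} to the
point $a-\lambda_{k+1}$ of the $k$-th derived design. Otherwise $k<w-2$, and
(\ref{eq:window}) gives
\[
a\leq\lambda_{k+2}\leq\rho_{w-1-k}-2\leq a .
\]
Then $a=\lambda_{k+2}$ and $a+2=\rho_{w-1-k}$ both belong to $F$.
\qed

\noindent
{\bf Proof of Proposition 4}\\
Suppose that (\ref{eq:F}) holds. By (\ref{eq:size}), $I$ is not empty. In each
of the remaining cases we find a block which is too large for (\ref{eq:block}).

\medskip\noindent
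{\it Case 1: $I=\{0,1\}$.}\quad
Here $u_i=0$ and $v_i=R$ for all $i$. In every derived design we have $S=R$ and
$G=\{0,\ldots,S+2\}$. By Lemma \ref{lem:M}, for $0\leq k\leq w-2$ there is a
block $X_k$ containing
\[
0^{k+1}+\{1,2,\ldots,R-1\}+R^{\,w-1-k}.
\]
For $k<w-2$, the blocks $X_k$ and $X_{k+1}$ both contain the multiset
$0^{k+1}+\{1\}+R^{\,w-2-k}$ of size $w$, so they are equal. Thus a single block
contains
\[
0^{w-1}+\{1,\ldots,R-1\}+R^{\,w-1}.
\]
Its size is at least $R+2w-3$, contrary to (\ref{eq:block}).

\medskip\noindent
{\it Case 2: $I=\{\kappa\}$.}\quad
Put
\[
K=\{p\mid 0\leq p\leq R,\ p\equiv\kappa\ (\mathrm{mod}\ 2)\},\qquad
E=\{0,R\}\setminus K .
\]
A multiset of size $w$ is admissible if and only if all its elements are in
$K\cup E$ and no element of $E$ is repeated. We have $u_1=0$, and $u_i=\min K$
for $i\geq2$. Counting gives $|F|=|K|+|E|+w-1$, so by (\ref{eq:size}) we have the
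first of the relations
\begin{equation}
|K|+|E|\geq w+2,\qquad R=2|K|+|E|-2 .
\label{eq:K}
\end{equation}
The second is immediate from the definitions of $K$ and $E$.

Let $X^\circ$ be the block containing $\{u_1,\ldots,u_w\}$, and put
$D_j=\{u_1,\ldots,u_{w-j}\}$. We prove the following by induction on $j$, for
$1\leq j\leq w$:
\begin{equation}
X^\circ\mbox{ contains every admissible multiset which contains }D_j.
\label{eq:ind}
\end{equation}

The blocks containing $D_1$ are the lines through $0$ in the $(w-2)$-th derived
design. Let $g$ be a middle point owned by such a line. By (\ref{eq:middle}),
$\lambda+g$ and $\lambda+g+2$ are in $F$. Since $N>2$, they are not both in
$\{0,N\}$, so $\lambda+g\equiv\kappa\pmod2$. Hence there is only one line
through $0$, by Lemma \ref{lem:chain} (2). This proves (\ref{eq:ind}) for $j=1$.

Now let $j\geq2$, and put $T=X^\circ-D_j$. By the induction hypothesis, $T$
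contains $p^{j-1}$ for every $p\in K$, and it contains $R$. If $j=w$, then it
also contains $u_1=0$. Therefore an admissible multiset which contains $D_j$ and
is not contained in $X^\circ$ must be of the form $D_j+p^j$ with $p\in K$.

Suppose that there is such a multiset, and let $X\neq X^\circ$ be the block
containing it. If $X-(D_j+p^j)$ had an element $e\neq p$, then
$D_j+p^{j-1}+\{e\}$ would be admissible. It would then be contained in both $X$
and $X^\circ$, which is impossible. So by (\ref{eq:block}), $X$ contains
\[
A=D_j+p^{j+1}.
\]

The distinct elements of $T$ are those of $K\cup E$, except that $0$ is missing
when $0\in E$ and $j<w$. None of them is less than an element of $D_j$. By
(\ref{eq:K}) there are at least four of them, since $j<w$ implies $w\geq3$. So
at least two of them lie on the same side of $p$. Accordingly, $X^\circ$
contains one of the multisets
\[
\begin{array}{ll}
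A'=D_j+p^{j-1}+\{p+2,\,e\}&\quad\mbox{with }e>p+2,\\[2pt]
A'=D_j+\{e,\,p-2\}+p^{j-1}&\quad\mbox{with }e<p-2.
\end{array}
\]
Put $c=p+2(w-j)$. Then
\[
h(A)=h(D_j)\cup\{c,c+2,\ldots,c+2j\}.
\]
The set $h(A')$ contains every element of $h(A)$, except possibly $c+2j-2$ in
the first case and $c+2$ in the second. Hence $h(A)$ and $h(A')$ have a common
subset of size $w$. By Lemma \ref{lem:reach} (2), both $X$ and $X^\circ$ reach
it, contrary to Lemma \ref{lem:reach} (1). This proves (\ref{eq:ind}).

For $j=w$, (\ref{eq:ind}) says that $X^\circ$ contains every admissible
multiset. By (\ref{eq:block}) and (\ref{eq:K}),
\[
w|K|+|E|\leq|X^\circ|\leq R+2w-4=2|K|+|E|+2w-6 ,
\]
that is, $(w-2)(|K|-2)\leq-2$. This is impossible, since $|K|\geq w\geq2$ by
(\ref{eq:K}). Proposition 4 is proved.
\qed

\section{Some Open Problems}

The definition of a perfect $t$-deletion code makes sense over an alphabet of
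any size $q$. Our proof uses the assumption $q=2$ in an essential way, since
only then is a word determined by its first letter and the lengths of its runs.

\medskip\noindent
{\bf Problem 1.} {\it Let $q\geq3$ and $t\geq2$. Are there only finitely many
lengths for which a $q$-ary perfect $t$-deletion code exists?}

\medskip
The contradiction in \S 4 comes from a single layer, which contains a small
proportion of all words when $t$ is fixed and $n$ is large. So Theorem 2 does
not exclude codes which are nearly perfect.

\medskip\noindent
{\bf Problem 2.} {\it Is there a constant $c<2$ such that, for all large $n$,
every binary $2$-deletion-correcting code of length $n$ has at most
$c\,2^n/n^2$ words?}

\medskip
Theorem 2 determines the parameters of the binary perfect codes, but not the
codes themselves.

\medskip\noindent
{\bf Problem 3.} {\it Classify the binary perfect $t$-deletion codes of the
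extremal length $2t+2$.}

\begin{thebibliography}{9}

\bibitem{Bours}
P.~A.~H. Bours, On the construction of perfect deletion-correcting codes using
design theory, Des. Codes Cryptogr. 6 (1995), 5--20.

\bibitem{CGL}
Y.~M. Chee, G. Ge and A.~C.~H. Ling, Spectrum of sizes for perfect
deletion-correcting codes, arXiv:1008.1343.

\bibitem{CK}
D. Cullina and N. Kiyavash, An improvement to Levenshtein's upper bound on the
cardinality of deletion correcting codes, arXiv:1302.6562.

\bibitem{Lev65}
V.~I. Levenshtein, Binary codes capable of correcting deletions, insertions, and
reversals, Dokl. Akad. Nauk SSSR 163 (1965), 845--848.

\bibitem{Lev92}
V.~I. Levenshtein, Perfect codes in the metric of deletions and insertions,
Diskr. Mat. 3 (1991), 3--20; English translation in Discrete Math. Appl. 2
(1992), 241--258.

\bibitem{MH}
T. Mori and M. Hagiwara, Perfect multi deletion codes achieve the asymptotic
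optimality of code size, arXiv:1910.06740.

\bibitem{Noda}
R. Noda, Some bounds for the number of blocks, European J. Combin. 22 (2001),
91--94.

\bibitem{Sloane}
N.~J.~A. Sloane, On single-deletion-correcting codes, arXiv:math/0207197.

\end{thebibliography}

\end{document}
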